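\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{remark}[defn]{Remark}
\newtheorem{nota}[defn]{Notation}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\MI}{MI_{\PP^3}(k)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\Large\bf INSTANTON BUNDLES WITH TORUS SYMMETRY\\[1mm] AND ROOTS OF UNITY}
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\vspace{3mm}

{\bf Abstract: }We classify the rank $2$ vector bundles on $\PP^3$ which are
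invariant under a two-dimensional torus of projectivities. The indecomposable
ones are built from the factorizations of $t^N-1$. Such a bundle is an
instanton exactly when the torus is of a standard type and certain minors of
the Fourier matrix of order $N$ do not vanish. For $N$ prime the condition on
the minors always holds. It follows that the sum of the Betti numbers of the
moduli space of $k$-instanton bundles is not bounded by any polynomial in $k$.

\section{Introduction}

A $k$-instanton bundle on $\PP^3_{\CC}$ is a bundle of rank $2$ given by a
linear monad (see Definition \ref{def:inst}). Those with a suitable real
structure describe the self dual $SU(2)$-connections on $S^4$ (\cite{ADHM}).
Costa and Ottaviani proved in \cite{CO1} that the moduli space $\MI$ of
$k$-instanton bundles is affine, so that invariant theory applies to the
action of $PGL(4)$ on it. In \cite{CO2} they studied this action. They
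observed that there are instantons whose group of symmetries has dimension
two, and they left open the classification of the instantons which are
invariant under a torus (\cite{CO2}, Remark 4.10).

No indecomposable bundle of rank $2$ on $\PP^3$ is invariant under a torus of
dimension three (\cite{Kl}), and the same is known for some special smaller
tori (\cite{IS}, \cite{St}). Thus two is the largest possible dimension of a
torus of symmetries. Equivariant bundles for torus actions of complexity one
are described in terms of buildings in \cite{DGKM}. Symmetric real instantons
have been studied through hyperbolic monopoles and ADHM data (\cite{At},
\cite{NR}, \cite{La}), and $SL(2)$-invariant instanton bundles are treated
in \cite{Fa}.

Here we solve the classification problem for tori of dimension two. Let
$\mu_N\subset\CC^*$ be the group of $N$-th roots of unity. We call a proper
nonempty subset $J\subset\mu_N$ {\em regular} if
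\[ \det(\zeta^e)_{\zeta\in J,\ e\in F}\neq 0 \]
for every $F\subset\ZZ/N$ with $|F|=|J|$ which is a union of at most two
cyclic intervals. To every proper nonempty $J\subset \mu_N$ we attach an
explicit bundle $E_J$ (see Definition \ref{def:EJ}). The main result is the
following.

\begin{thm}\label{main}
Up to projectivities, the $k$-instanton bundles on $\PP^3$ which are
invariant under a two-dimensional torus are exactly the bundles $E_J$, where
$N\ge2$, $J\subset\mu_N$ is regular and $|J|(N-|J|)=k$. Two of them are
projectively equivalent if and only if they have the same $N$ and the subsets
are related by rotations, by the inversion $\zeta\mapsto\zeta^{-1}$ and by
passing to the complement. Their $PGL(4)$-orbits are closed in $\MI$.
\end{thm}

By a theorem of Chebotarev every $J$ is regular when $N$ is prime. So there
are very many symmetric instantons, and this is reflected in the topology of
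the whole moduli space.

\begin{cor}\label{betti}
Let $N$ be an odd prime, $0<m<N$ and $k=m(N-m)$. Then
\[ \sum_i\dim H^i(\MI,\QQ)\ \ge\ \frac4N\binom Nm . \]
For $k=(N^2-1)/4$ this number is at least $\frac{2}{3k}\,4^{\sqrt k}$.
\end{cor}

Theorem \ref{main} is deduced from a classification which needs neither
stability nor any cohomological assumption. The bundles $E_{J,\tau}$ below
are obtained from $E_J$ by raising the coordinates to suitable powers.

\begin{thm}\label{all}
Up to twists and projectivities, the indecomposable rank $2$ bundles on
$\PP^3$ which are invariant under a two-dimensional torus are exactly the
bundles $E_{J,\tau}$ of Definition \ref{def:EJ}.
\end{thm}

The idea of the proof is that each side of the polygon of weights of the
torus singles out a section of the bundle, and that two adjacent sections
have a power of a coordinate as their exterior product. This forces the
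polygon to be a quadrilateral. The Pl\"ucker relation among the four sections
is then a factorization of a binomial.

The construction of bundles from $4\times4$ skew matrices with vanishing
Pfaffian is taken from Kumar, Peterson and Rao (\cite{KPR}). Our bundles are
analogues over $\CC$ of those used by Kumar in \cite{Ku}, where a power of a
binomial is again a binomial because the characteristic is positive.
Consecutive roots of unity are known to appear in the spectral curves of
axially symmetric hyperbolic monopoles (see \cite{NR}).

Our results settle only part of the problem in \cite{CO2}: we do not classify
the instantons whose maximal tori of symmetries have dimension one. Nor do we
obtain information on the irreducible components or the singularities of
$\MI$, and no result on these questions is used.

\section{Notations and preliminaries}

We work over $\CC$. For general facts on bundles and monads we refer to
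\cite{OSS}.

\begin{nota}
\rm $S=\CC[x_0,\dots,x_3]$ is the coordinate ring of $\PP^3$. When convenient
the coordinates are called $x,y,z,w$. We put $U_i=\{x_i\neq0\}$ and
$U_I=\bigcup_{i\in I}U_i$. For a bundle $E$ we write
$H^i_*(E)=\bigoplus_tH^i(E(t))$ and
\[ \Sym(E)=\{g\in PGL(4)\mid g^*E\simeq E\}. \]
If $E$ has rank $2$ we fix an isomorphism $\wedge^2E\simeq\OO(c_1)$, so that
$v\wedge v'\in S$ for $v,v'\in H^0_*(E)$.
\end{nota}

\begin{defn}\label{def:inst}
A $k$-instanton bundle on $\PP^3$, $k\ge1$, is the cohomology bundle of a
monad
\begin{equation}\label{monad}
\OO(-1)^{k}\longrightarrow\OO^{2k+2}\stackrel{B}{\longrightarrow}\OO(1)^{k}.
\end{equation}
\end{defn}

Equivalently (\cite{BH}), it is a rank $2$ bundle with $c_1=0$, $c_2=k$ and
$H^0(E)=H^1(E(-2))=0$. Such a bundle is stable, hence simple.

Let $T\subset PGL(4)$ be a torus of dimension two. In suitable coordinates
its preimage in $GL(4)$ is the kernel of a character $\tau\in\ZZ^4$ of the
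diagonal torus, where $\tau$ is primitive and $\sum\tau_i=0$. The ring $S$ is
graded by $\Lambda=\ZZ^4/\ZZ\tau$, and this refines the usual grading. From
now on {\em homogeneous} means homogeneous for $\Lambda$.

The next lemma is standard.

\begin{lemma}\label{lin}
If $E$ is indecomposable and $T\subset\Sym(E)$, then $E$ has a
$T$-linearization. Hence $H^0_*(E)$ is a $\Lambda$-graded $S$-module. If $E$
is simple, this grading is unique up to a shift.
\end{lemma}

\noindent{\bf Proof.}
The automorphisms of the vector bundle $E$ which cover an element of $T$ form
a linear algebraic group, which is an extension of $T$ by $\Aut(E)$. A
maximal torus $T'$ of this group contains the scalars and maps onto $T$. As
$E$ is indecomposable, the scalars are the only semisimple elements of
$\Aut(E)$. So $T'$ is an extension of $T$ by $\CC^*$, and this extension of
tori splits. If $E$ is simple, two linearizations differ by a character. \qed

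\vspace{3mm}

In this situation, if $E$ has rank $2$, the exterior product of two
homogeneous sections is homogeneous. We will also use the following remark
several times.

\begin{remark}\label{point}
\rm If a section of a twist of a rank $2$ bundle $E$ on $\PP^3$ vanishes at
no more than one point, then $E$ splits. Indeed a nonempty zero locus has
codimension at most two. So the section vanishes nowhere and $E$ is an
extension of line bundles.
\end{remark}

\section{The bundles $E_J$ and the instanton condition}

Let $a,b,c,d$ be positive integers without a common factor and with
$a+b=c+d$. Put
\[ \tau=(a,b,-c,-d),\qquad X=x^ay^b,\qquad Z=z^cw^d. \]
For a proper nonempty subset $J\subset\mu_N$ let
\[ P=\prod_{\zeta\in J}(X-\zeta Z),\qquad
   Q=\prod_{\zeta\in\mu_N\setminus J}(X-\zeta Z), \]
so that $PQ=X^N-Z^N$. Consider the skew matrix
\begin{equation}\label{matrix}
(p_{ij})=\begin{pmatrix}
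0&z^{Nc}&P&x^{Na}\\
-z^{Nc}&0&y^{Nb}&Q\\
-P&-y^{Nb}&0&-w^{Nd}\\
-x^{Na}&-Q&w^{Nd}&0
\end{pmatrix}.
\end{equation}
Its Pfaffian is $-Z^N-PQ+X^N=0$ and its entries have no common zero on
$\PP^3$. Therefore it has rank $2$ at every point.

The products $p_{12}p_{34}$, $p_{13}p_{24}$ and $p_{14}p_{23}$ have the same
degree. So there are $\epsilon\in\{0,\frac12\}$ and
$d_1,\dots,d_4\in\epsilon+\ZZ$ with $\deg p_{ij}=d_i+d_j$ for $i\ne j$.

\begin{defn}\label{def:EJ}
$E_{J,\tau}$ is the image of the morphism
\[ \bigoplus_{i=1}^4\OO(\epsilon-d_i)\longrightarrow
   \bigoplus_{j=1}^4\OO(\epsilon+d_j) \]
given by (\ref{matrix}). For $\tau=(1,1,-1,-1)$ we denote it by $E_J$.
\end{defn}

This is a bundle of rank $2$, and the skew matrix identifies its determinant
with $\OO(2\epsilon)$. It is generated by four sections
$v_1,\dots,v_4\in H^0_*(E_{J,\tau})$ with $v_i\wedge v_j=p_{ij}$. The three
products above also have the same $\Lambda$-degree. Hence the
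$\Lambda$-degree of $p_{ij}$ can be written as $\chi_i+\chi_j-\chi_0$ with
$\chi_0,\dots,\chi_4\in\Lambda$. It follows that $E_{J,\tau}$ has a
$T$-linearization for which the $v_i$ are homogeneous.

Put $m=|J|$. For $0\le r\le m$ and $1\le n\le N-m$ let $\Phi_{r,n}$ be the
$m\times m$ matrix
\[ \Phi_{r,n}=(\zeta^e),\qquad \zeta\in J,\quad
   e\in\{0,\dots,r-1\}\cup\{r+n,\dots,m+n-1\}. \]
Up to translation, these sets of exponents are all the subsets of $\ZZ/N$
with $m$ elements which are unions of at most two cyclic intervals. A
translation only rescales the rows. So $J$ is regular if and only if all the
$\Phi_{r,n}$ are invertible.

\begin{thm}\label{coh}
The bundle $E_J$ has $c_1=0$, $c_2=m(N-m)$, $H^0(E_J)=0$ and
\[ h^1(E_J(-2))=\sum_{n=1}^{N-m}\sum_{r=0}^m\corank\Phi_{r,n}. \]
In particular $E_J$ is an instanton bundle if and only if $J$ is regular.
\end{thm}

\noindent{\bf Proof.}
Here $\epsilon=0$, $d_1=d_3=m$ and $d_2=d_4=N-m$. Thus $c_1=0$ and
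$v_1\in H^0(E_J(m))$. Since the $v_j$ generate the bundle, the zero scheme
$C$ of $v_1$ is defined by the forms $v_1\wedge v_j$, that is by $z^N$, $P$
and $x^N$. It is supported on the line $x=z=0$. We have
$\omega_C=\OO_C(2m-4)$ and an exact sequence
\begin{equation}\label{serre}
0\longrightarrow\OO(-m)\longrightarrow E_J\longrightarrow\II_C(m)
\longrightarrow0 .
\end{equation}

We first describe $C$. The identity $x^Ny^N-z^Nw^N=PQ$ shows that its ideal
is $(P,z^N)$ where $y\neq0$, and $(P,x^N)$ where $w\neq0$. Let
$\pi\colon C\to\PP^1$ be the projection $(y:w)$, so that
$\OO_C(1)=\pi^*\OO(1)$. Every fibre of $\pi$ is defined by two coprime forms
in $x,z$ of degrees $m$ and $N$. Hence $\pi$ is flat of degree $mN$, and
(\ref{serre}) gives $c_2=mN-m^2$.

Grading by the degree in $x,z$ we obtain
\[ \pi_*\OO_C=\bigoplus_{i=0}^{\sigma}G_i,\qquad\sigma=m+N-2, \]
where the $G_i$ are bundles on $\PP^1$. Let $V_i$ be the space of forms of
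degree $i$ in $x,z$. For $i<m$ we have $G_i=V_i\otimes\OO(-i)$, while for
$m\le i<N$ there is an exact sequence
\begin{equation}\label{Gi}
0\longrightarrow V_{i-m}\otimes\OO(-i-m)\stackrel{P}{\longrightarrow}
V_i\otimes\OO(-i)\longrightarrow G_i\longrightarrow0 .
\end{equation}
These descriptions for $i\le m$ show that no nonzero form of degree $m$
vanishes on $C$. So $H^0(E_J)=0$ by (\ref{serre}). They also show that
$H^0(\OO_{\PP^3}(m-2))$ is mapped isomorphically onto
$\bigoplus_{i<m}H^0(G_i(m-2))$. Therefore
\begin{equation}\label{sum}
H^1(E_J(-2))\simeq H^1(\II_C(m-2))\simeq\bigoplus_{i\ge m}H^0(G_i(m-2)).
\end{equation}

Next we show that the terms with $i\ge N$ vanish. The fibres of $\pi$ are
graded complete intersections with socle in degree $\sigma$. So $G_\sigma$ is
a line bundle and $G_i\simeq G_{\sigma-i}^*\otimes G_\sigma$ for all $i$.
Adding over $i$ we get $2\deg\pi_*\OO_C=mN\deg G_\sigma$. On the other hand,
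duality for $\pi$ gives $(\pi_*\OO_C)(2m-4)\simeq(\pi_*\OO_C)^*(-2)$, whence
$\deg\pi_*\OO_C=mN(1-m)$. We conclude that $G_\sigma\simeq\OO(2-2m)$. If
$i\ge N$, then $\sigma-i\le m-2$, and $G_i(m-2)$ is a direct sum of copies of
$\OO(\sigma-i-m)$. It has no sections.

Finally let $m\le i<N$ and put $n=i-m+1$, so that $1\le n\le N-m$. By
(\ref{Gi}), $H^0(G_i(m-2))$ is the kernel of the multiplication
\begin{equation}\label{mult}
V_{n-1}\otimes H^1(\OO(-i-2))\stackrel{P}{\longrightarrow}
V_i\otimes H^1(\OO(-n-1)).
\end{equation}
A basis of the source is given by the \v Cech monomials
\[ x^\alpha z^{n-1-\alpha}\,y^{-1-\beta}w^{-1-(i-\beta)},\qquad
   0\le\alpha\le n-1,\quad0\le\beta\le i. \]
Multiplication by $(xy)^j(zw)^{m-j}$ changes $(\alpha,\beta)$ into
$(\alpha+j,\beta-j)$, and the result is zero unless $0\le\beta-j\le n-1$.
Hence (\ref{mult}) is a direct sum of blocks indexed by $s=\alpha+\beta$.

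Put $f(t)=\prod_{\zeta\in J}(t-\zeta)$. An element of the source of block $s$
can be written as a polynomial $g(t)=\sum g_\alpha t^\alpha$ with
\[ \max(0,s-i)\le\alpha\le\min(n-1,s). \]
Its image consists of the coefficients of $gf$ in the degrees
$s-n+1,\dots,s$. Suppose $g\ne0$. If $s<n-1$, the lowest term of $gf$ lies in
this range. If $s>i$, the highest term does. So these blocks are injective.

In the remaining cases $r=s-n+1$ runs from $0$ to $m$, and $g$ is an
arbitrary polynomial of degree less than $n$. The map $g\mapsto gf$
identifies the kernel of the block with the space of polynomials of degree
less than $m+n$ which vanish on $J$ and have no term of degree
$r,\dots,r+n-1$. This is the kernel of $\Phi_{r,n}$. The formula now follows
from (\ref{sum}). \qed

\begin{prop}\label{other}
Every $E_{J,\tau}$ is indecomposable. If a twist of $E_{J,\tau}$ is an
instanton bundle, then $\tau=(1,1,-1,-1)$.
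\end{prop}

\noindent{\bf Proof.}
Let $\varphi\colon S\to S$ send $x,y,z,w$ to $x^a,y^b,z^c,w^d$. It defines a
finite flat endomorphism of $\CC^4\setminus0$. On this space the matrix which
defines $E_{J,\tau}$ is the pull back of the one which defines $E_J$, and so
the same holds for their images. Hence, as ungraded modules,
\begin{equation}\label{base}
H^1_*(E_{J,\tau})\simeq H^1_*(E_J)\otimes_{S,\varphi}S .
\end{equation}
As $c_1=0$ and $c_2>0$, the bundle $E_J$ does not split. So $H^1_*(E_J)\neq0$
by the criterion of Horrocks and Serre duality. By (\ref{base}),
$E_{J,\tau}$ does not split either.

If $E$ is a $k$-instanton, then $H^1_*(E)$ is presented by the matrix $B$ of
(\ref{monad}). Its Fitting ideal $\mathrm{Fitt}_{k-1}$ is generated by the
entries of $B$. These are linear forms without a common zero, so this ideal
is $(x,y,z,w)$. Fitting ideals commute with base change. Thus every proper
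Fitting ideal of the module (\ref{base}) is contained in
$(x^a,y^b,z^c,w^d)$. If a twist of $E_{J,\tau}$ is an instanton, we get
$a=b=c=d=1$. \qed

\section{The four sections and the proof of the classification}

Throughout this section $E$ is an indecomposable bundle of rank $2$ and
$T\subset\Sym(E)$ is a torus of dimension two, defined by the character
$\tau$. We give $M=H^0_*(E)$ a $\Lambda$-grading as in Lemma \ref{lin}.

\begin{defn}
A subset $I\subset\{0,1,2,3\}$ with two or three elements is called a face if
there is $\lambda\in\ZZ^4$ with $\sum\lambda_i\tau_i=0$ such that
$\lambda_i=0$ for $i\in I$ and $\lambda_i>0$ for $i\notin I$.
\end{defn}

Such a $\lambda$ is a homomorphism $\Lambda\to\ZZ$. It assigns an integer,
the $\lambda$-weight, to every nonzero homogeneous element of $S$ or of $M$.
We fix one $\lambda$ for each face. The part of $S$ of $\lambda$-weight zero
is $S_I=\CC[x_i\mid i\in I]$.

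\begin{lemma}\label{section}
Let $I$ be a face and let $M_I$ be the part of $M$ of lowest
$\lambda$-weight. Then $M_I=S_Iv_I$, where $v_I$ is a homogeneous section
which vanishes nowhere on $U_I$. Moreover $I$ has two elements.
\end{lemma}

\noindent{\bf Proof.}
Since $M$ is finitely generated, a lowest weight exists and $M_I$ is a
finitely generated $S_I$-module. Fix $i\in I$. The localization $M_{x_i}$ is
a graded projective module over $S_{x_i}$, and the $\lambda$-weights of this
ring are nonnegative. Hence $M_{x_i}$ is extended from a graded projective
module over the weight zero part $(S_I)_{x_i}$. The summand of lowest weight
of the latter module is $(M_I)_{x_i}$. Thus $(M_I)_{x_i}$ is projective, and
the natural map
\begin{equation}\label{ev}
M_I\otimes_{S_I}S\longrightarrow M
\end{equation}
becomes a split injection after inverting $x_i$.

The complement of $U_I$ has codimension at least two, so
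$M=\bigcap_{i\in I}M_{x_i}$. Therefore $M_I=\bigcap_{i\in I}(M_I)_{x_i}$.
This shows that $M_I$ is a reflexive $S_I$-module, of rank one or two.

Suppose that the rank is two. Then (\ref{ev}) is a map of reflexive modules
which is an isomorphism outside codimension two, so it is an isomorphism.
Choose a point of $\CC^4\setminus0$ where all the $x_i$ with $i\in I$ vanish.
The module $M$ is free at this point. By faithful flatness $M_I$ is free at
the origin, and being graded it is free. Then $M$ is free and $E$ splits,
against the assumption.

So $M_I$ is reflexive of rank one, hence free on one homogeneous generator
$v_I$. Since (\ref{ev}) is locally split on $U_I$, this section has no zero
there. If $I$ had three elements, the complement of $U_I$ would be a point,
which is excluded by Remark \ref{point}. \qed

\vspace{3mm}

The exclusion of faces with three elements recovers the splitting theorem of
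\cite{St} on $\PP^3$. The key step is the following.

\begin{lemma}\label{wedge}
If $I$ and $I'$ are faces with $I\cap I'=\{i\}$, then
$v_I\wedge v_{I'}=\gamma x_i^{n}$ with $\gamma\in\CC^*$ and $n\ge1$.
\end{lemma}

\noindent{\bf Proof.}
Let $\lambda,\lambda'$ be the vectors attached to $I,I'$. Let $q\in\CC^4$ be
the point with $x_i=1$ and all other coordinates zero. It is fixed by the one
parameter subgroup $\lambda$. So the fibre of $M$ at $q$ is graded by
$\lambda$-weights, and evaluation at $q$ preserves them.

The vectors $v_I(q)$ and $v_{I'}(q)$ are nonzero. Suppose that they are
proportional. Then $v_{I'}$ has the same $\lambda$-weight as $v_I$, and so
$v_{I'}\in M_I=S_Iv_I$. It follows that $v_I$ has no zero on
$U_I\cup U_{I'}$. This open set is the complement of a point, contradicting
Remark \ref{point}.

Hence the homogeneous form $v_I\wedge v_{I'}$ does not vanish at $q$, that
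is, it contains a monomial $x_i^n$. Therefore both its $\lambda$-weight and
its $\lambda'$-weight are zero, and it belongs to $S_I\cap S_{I'}=\CC[x_i]$.
Finally $n\neq0$, because otherwise $v_I$ and $v_{I'}$ would split $E$. \qed

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{all}.}
We have seen that the bundles $E_{J,\tau}$ are invariant and indecomposable.
Conversely, let $E$ be as above.

If $\tau_l=0$ for some $l$, the complement of $\{l\}$ is a face with three
elements, which is impossible by Lemma \ref{section}. So no $\tau_l$ is zero.
The faces are then the complements of the pairs $\{l,l'\}$ with
$\tau_l\tau_{l'}<0$. Replacing $\tau$ by $-\tau$ if necessary, we may assume
that one or two of its entries are positive.

Suppose that $\tau_0$ is the only positive entry. The faces are $\{1,2\}$,
$\{2,3\}$ and $\{1,3\}$. Near the point $(1:0:0:0)$ the three corresponding
sections are the columns of a $2\times3$ matrix. By Lemma \ref{wedge} its
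maximal minors are, up to units, positive powers of $x_1$, $x_2$ and $x_3$.
They define an isolated point. This is impossible, because the degeneracy
locus of a $2\times3$ matrix has codimension at most two at each of its
points.

So we can name the coordinates $x,y,z,w$ in such a way that
$\tau=(a,b,-c,-d)$ with $a,b,c,d>0$. There are four faces, and we put
\begin{equation}\label{four}
v_1=v_{\{x,z\}},\quad v_2=v_{\{z,y\}},\quad v_3=v_{\{y,w\}},\quad
v_4=v_{\{w,x\}},\qquad p_{ij}=v_i\wedge v_j .
\end{equation}
By Lemma \ref{wedge}, after rescaling the coordinates we have
\[ p_{14}=x^{n_1},\qquad p_{23}=y^{n_2},\qquad p_{12}=z^{n_3},\qquad
   p_{34}=-w^{n_4} \]
with positive exponents. The Pl\"ucker relation reads
\[ p_{13}p_{24}=x^{n_1}y^{n_2}-z^{n_3}w^{n_4}. \]
The left hand side is homogeneous. Hence $(n_1,n_2,-n_3,-n_4)=N\tau$ for a
positive integer $N$, and
\[ p_{13}p_{24}=X^N-Z^N=\prod_{\zeta\in\mu_N}(X-\zeta Z). \]
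The factors are irreducible because $\tau$ is primitive. Neither $p_{13}$ nor
$p_{24}$ is constant, since $E$ does not split. So $p_{13}=\gamma P$ and
$p_{24}=\gamma^{-1}Q$ for some $\gamma\in\CC^*$ and some proper nonempty
$J\subset\mu_N$. Dividing $v_1,v_3$ and multiplying $v_2,v_4$ by
$\sqrt\gamma$, we make $(p_{ij})$ equal to the matrix (\ref{matrix}).

The $p_{ij}$ have no common zero. Hence the $v_i$ generate $E$, and
$u\mapsto(u\wedge v_j)_j$ embeds $E$ in a direct sum of four line bundles.
Thus $E$ is the image of the matrix $(p_{ij})$, that is, a twist of
$E_{J,\tau}$. \qed

\section{The fixed locus in the moduli space}

In this section $T$ is the torus defined by $\tau=(1,1,-1,-1)$, and
$D\subset PGL(4)$ is the diagonal torus. Then $D/T\simeq\CC^*$ acts by
scaling the function $xy/zw$.

\begin{prop}\label{fixed}
The fixed locus of $T$ in $\MI$, with its reduced structure, is a finite
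disjoint union of closed $D$-orbits, each isomorphic to $\CC^*$. They are the
orbits of the bundles $E_J$ with $J\subset\mu_N$ regular and $|J|(N-|J|)=k$.
Two subsets give the same orbit if and only if they have the same $N$ and
differ by a rotation.
\end{prop}

\noindent{\bf Proof.}
Let $E$ be a $T$-invariant $k$-instanton. The proof of Theorem \ref{all}
shows that a rescaling of the coordinates turns it into some $E_J$. No twist
is needed because both bundles have $c_1=0$. By Theorem \ref{coh}, $J$ is
regular and $|J|(N-|J|)=k$. There are finitely many such $J$, and each of
them occurs.

Since $E$ is simple, Lemma \ref{lin} shows that the sections (\ref{four}) are
determined by $E$ up to scalars. Hence so is the finite set
\[ R(E)=\{s\in\CC^*\mid xy-szw \mbox{ divides }
   v_{\{x,z\}}\wedge v_{\{y,w\}}\}. \]
The group $D/T\simeq\CC^*$ acts on these sets by multiplication.

We claim that $R(E_J)=J$. Let $v_1,\dots,v_4$ now be the generators of $E_J$
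given by its construction. Give weight $0$ to $x,z$ and weight $1$ to $y,w$.
Then $p_{14}$ has weight $0$ and $p_{24}$ has weight $N-|J|>0$, so the weight
of $v_1$ is smaller than that of $v_2$. Since $v_1,v_2$ form a basis after
inverting $z$, the section $v_1$ has the lowest possible weight. So it is a
multiple of $v_{\{x,z\}}$, and a scalar multiple because it vanishes in
codimension two. In the same way $v_3$ is a scalar multiple of $v_{\{y,w\}}$.
This proves the claim.

If $E_J$ and $E_{J'}$ lie in the same $D$-orbit, the claim gives $J'=sJ$ with
$s\in\CC^*$. Then $|J|=|J'|$, the integer $N=|J|+k/|J|$ is the same for both,
and $s\in\mu_N$. Conversely, for $s\in\mu_N$ the substitution
$x\mapsto s^{-1}x$ transforms the matrix of $E_J$ into that of $E_{sJ}$, up
to reciprocal constants in front of $P$ and $Q$. These are removed by
rescaling the $v_i$, as in the proof of Theorem \ref{all}.

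Finally, the stabilizer in $\CC^*$ of a nonempty finite subset of $\CC^*$ is
finite. So every $D$-orbit in the fixed locus is isomorphic to $\CC^*$. All
these orbits have the same dimension, hence they are closed. \qed

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{main}.}
The first assertion follows from Theorem \ref{all}, Proposition \ref{other}
and Theorem \ref{coh}.

The four coordinates have distinct weights for $T$. So the only torus of
$PGL(4)$ which strictly contains $T$ is $D$, and by Proposition \ref{fixed}
$T$ is a maximal torus of $\Sym(E_J)$. Since maximal tori are conjugate, two
of the instantons $E_J$ are projectively equivalent if and only if they are
equivalent under the normalizer $N(T)$.

The group $N(T)$ is generated by $D$ and by the permutations of the
coordinates which preserve $\pm\tau$. These permutations are generated by
\[ (x,y,z,w)\mapsto(y,x,z,w)\quad\mbox{and}\quad(x,y,z,w)\mapsto(z,w,x,y). \]
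The first one exchanges the two pairs of opposite faces and preserves $xy$
and $zw$. So it replaces $R(E_J)=J$ by $\mu_N\setminus J$. The second one
preserves the faces $\{x,z\}$ and $\{y,w\}$ and exchanges $xy$ with $zw$. So
it replaces $J$ by $J^{-1}$. Together with Proposition \ref{fixed}, this
gives the second assertion.

For the last one we use Luna's criterion (\cite{Lu}): if a reductive group
$G$ acts on an affine variety and a reductive subgroup $H$ fixes a point $q$,
then $Gq$ is closed if and only if $N_G(H)q$ is closed. It applies because
$\MI$ is affine (\cite{CO1}, Theorem 1.1). The $N(T)$-orbit of $E_J$ is a
finite union of $D$-orbits, and these are closed by Proposition \ref{fixed}.
\qed

\vspace{3mm}

\noindent{\bf Proof of Corollary \ref{betti}.}
Chebotarev's theorem (see \cite{SL}) states that, for $N$ prime, every minor
of the matrix $(\zeta^e)_{\zeta\in\mu_N,\,e\in\ZZ/N}$ is nonzero. So all the
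subsets of $\mu_N$ with $m$ or with $N-m$ elements are regular. We have
$m\neq N-m$, and the rotations act freely on these subsets. By Proposition
\ref{fixed}, the fixed locus of $T$ has at least $\frac2N\binom Nm$ connected
components, each isomorphic to $\CC^*$.

When a torus acts on a complex algebraic variety, the sum of the rational
Betti numbers of the fixed locus is at most that of the variety (apply
\cite{Br}, Chapter III, Section 10, to the maximal compact subtorus). This
gives the first bound.

For $m=(N-1)/2$ we have $k=(N^2-1)/4$. The second bound follows from
$\binom Nm\ge2^N/(N+1)$, $N>2\sqrt k$ and $N(N+1)\le6k$. \qed

\begin{remark}
\rm If $\omega$ is a primitive $N$-th root of unity, the set
$\{1,\omega,\dots,\omega^{m-1}\}$ is regular for every $N>m$, because the
minors in question are Vandermonde determinants. So every factorization
$k=m(N-m)$ occurs in Theorem \ref{main}.

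For $m=1$ the bundle $E_J(1)$ has two independent sections, so $E_J$ is a
special 't Hooft bundle, and for $N=2$ it is a null correlation bundle. When
$k$ is prime, this is the only orbit in Theorem \ref{main}.

The set $\{1,\zeta\}$ is regular if and only if $\zeta$ is primitive. For
$N=5$ we obtain two inequivalent $6$-instantons. For $N=4$ and $J=\{1,-1\}$,
Theorem \ref{coh} gives a stable bundle with $c_2=4$ and $h^1(E_J(-2))=1$.
\end{remark}

\end{document}
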